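\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]

\title{A short proof that the colouring protocol solves the generalized Russian cards problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A deck is dealt among Alice, Bob and Cath, who receive $a$, $b$ and $c$ cards. The generalized Russian cards problem asks how the first two can learn the deal from a public conversation that leaves Cath uncertain about every card outside her hand. Cord\'on-Franco, van Ditmarsch, Fern\'andez-Duque and Soler-Toscano proved that their four-step colouring protocol achieves this for sizes with $a$ a prime power, $c=O(a^2)$ and $b=O(c^2)$.

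We give a short proof of their theorem, for the same protocol, based on a single greedy lemma. The proof needs a weaker hypothesis than the original. For example, with a deck of $a^4$ cards it covers every $c<a(a-1)/2$.
\end{abstract}

\section{Introduction}

This article gives a simpler proof of the main theorem of \cite{colouring}, which concerns the following question.

\paragraph{The generalized Russian cards problem}
\begin{quote}
A known deck is dealt face down, with $a$ cards going to Alice, $b$ to Bob and the remaining $c$ to Cath. Alice and Bob then talk, and Cath hears all that they say. Can each of them find out the other's hand, while Cath remains unable to name the owner of any card that is not hers?
\end{quote}

\noindent Cath knows the rules that Alice and Bob follow and has unbounded computing power. The only private information is the deal itself. Earlier results include the following.
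\begin{enumerate}
\item Two-step solutions can be built from designs \cite{albert,swanson,additional}, from sums of cards \cite{additive,rajsbaum} and from finite vector spaces \cite{geometric,landerreche}.
\item Two steps do not suffice when $c\geq a-1$ \cite{albert}.
\item The four-step \emph{colouring protocol} of Cord\'on-Franco, van Ditmarsch, Fern\'andez-Duque and Soler-Toscano \cite{colouring} was the first to allow $c>a$. For a large prime power $a$, it admits $c$ of order $a^{3/2}$ with a deck of $a^3$ cards, and $c$ of order $a^2$ with a deck of $a^4$ cards.
\end{enumerate}
The last result is quoted in \cite{geometric,landerreche,rajsbaum,additional}, but we know of no proof other than the original one.

The protocol treats cards as points of a finite space, and the difficulty is to show that Bob can always find a suitable $k$-colouring of its lines. In \cite{colouring}, distinct colours are given to \emph{all} lines with at least $a-k$ points outside Bob's hand. The number of these lines is bounded by a hypothesis, which is later verified by inclusion--exclusion. Three auxiliary classes of colourings (dense, critical and perfect) connect this construction to the protocol, and the whole argument takes seven lemmas and a proposition.

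We neither list nor count those lines. Instead we remove lines greedily from the complement of Bob's hand, asking for $a$ points on the first, at least $a-1$ new points on the second, at least $a-2$ on the third, and so on. No point is counted twice, so there are no overlaps to estimate. The condition under which the process stops is just what the protocol needs: after $n$ removals, no $n$ lines added to the remainder can complete a further line. This is Lemma \ref{peel}, and it is the only lemma we use. It also turns the combinatorial hypothesis of \cite{colouring} into a weaker, numerical one, which is sharp.

The protocol, its safety argument and the device of colouring lines by direction are taken from \cite{colouring}. So is the idea of following one line of each colour through a sequence of swaps, which underlies the critical colourings there. The count $a+(a-1)+\cdots$, and the configuration showing that it is sharp, are familiar from the planar Kakeya problem \cite{kakeya}. Our contribution is the greedy choice of lines and the use of one fixed remainder for all swaps. Everything is proved below from basic facts about lines.

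Section \ref{model} fixes the model and Section \ref{protocol} recalls the protocol. Section \ref{exec} contains the new proof, and Section \ref{params} derives explicit sizes. Theorems 3.1, 4.1 and 5.1 of the arXiv version of \cite{colouring} are recovered in Theorem \ref{safe}, Corollary \ref{original} and Theorem \ref{bounds}, respectively.

\section{Protocols and security}\label{model}

A \emph{deal} of size $(a,b,c)$ is a partition $(A,B,C)$ of the deck $D$ into the hands of Alice, Bob and Cath, with $|A|=a$, $|B|=b$ and $|C|=c$.

\begin{definition}[Protocol]
After each sequence of announcements, a \emph{protocol} names the next speaker and a set of permitted announcements. This set may depend only on the sequence and on the speaker's hand. An \emph{execution} is a deal together with a sequence of announcements, each permitted when it is made.
\end{definition}

\begin{definition}
A four-step protocol is
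\begin{enumerate}
\item \emph{executable} if every execution with fewer than four announcements (possibly none) can be extended by one more;
\item \emph{informative} if, among executions with four announcements, the deal is determined by the announcements together with Alice's hand, and also by the announcements together with Bob's hand;
\item \emph{safe} if, for every execution with deal $(A,B,C)$ and every card $x\notin C$, there are two executions with the same announcements and the same $C$, such that Alice holds $x$ in one and Bob holds $x$ in the other.
\end{enumerate}
\end{definition}

The definition of executability in \cite{colouring} asks only for one complete execution per deal. We use the stronger form, in which the players can never get stuck, since the proof there establishes it too. Safety is called \emph{weak $1$-security} in \cite{swanson}.

\section{The protocol}\label{protocol}

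From now on $a$ is a prime power, $a+b+c=a^d$ and $k\geq1$. A \emph{line} is an affine line of $\mathbb F_a^d$. Each line has $a$ points, and two distinct lines share at most one. The lines fall into
\[\sigma_d(a)=1+a+\dots+a^{d-1}\]
parallel classes, or \emph{directions}, and every point lies on exactly one line of each direction.

A \emph{$k$-colouring} $\xi$ gives each line a colour from $\{1,\dots,k\}$. The protocol asks two things of it.

\begin{definition}[Rich colouring]
We call $\xi$ \emph{rich} if, for every set $C$ of $c$ points, every point $x\notin C$ and every colour $i$, the lines of colour $i$ disjoint from $C$ include one that contains $x$ and one that does not.
\end{definition}

\begin{definition}[Very distinguished colouring]
A \emph{swap} replaces a set of points $E$ by $(E\setminus\ell)\cup h$, where $\ell\subseteq E$ is a line and $h$ is a line of the same colour disjoint from $E\setminus\ell$. The \emph{hue} of $E$ consists of the sets obtained from $E$ by zero or more swaps. We call $\xi$ \emph{very distinguished} for $E$ if no set in the hue of $E$ contains two distinct lines of the same colour.
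\end{definition}

\begin{definition}[Colouring protocol \cite{colouring}]
Given the deal $(A,B,C)$, the players proceed as follows, choosing at random among the permitted announcements.
\begin{enumerate}
\item Alice announces a bijection $f:D\to\mathbb F_a^d$ that takes $A$ to a line. Cards are henceforth identified with points through $f$.
\item Bob announces a rich $k$-colouring $\xi$ that is very distinguished for $A\cup C$.
\item Alice announces $i=\xi(A)$.
\item Bob announces $C$.
\end{enumerate}
\end{definition}

Each step uses only what the speaker knows. Indeed, Bob knows $A\cup C=D\setminus B$ from the start. After the third step he recognizes $A$ as the only line of colour $i$ in that set, and so he knows $C$.

\begin{theo}\label{safe}
If the colouring protocol is executable, then it is informative and safe.
\end{theo}

\begin{proof}
The last announcement is $C$, which together with either $A$ or $B$ determines the deal.

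Every execution extends to a complete one, so it suffices to prove safety for a deal $(A,B,C)$ with announcements $(f,\xi,i,C)$. Let $A'$ be any line of colour $i$ disjoint from $C$. One swap takes $A\cup C$ to $A'\cup C$, so $\xi$ is very distinguished for $A'\cup C$ as well. The same four announcements are therefore permitted when Alice holds $A'$ and Cath holds $C$. Given $x\notin C$, richness provides one such $A'$ with $x\in A'$ and another with $x\notin A'$. In the second case Bob holds $x$.
\end{proof}

\section{Executability}\label{exec}

We must show that Bob always has a colouring to announce. For $k<a$, put
\[\tau_k(a)=(a-1)+(a-2)+\dots+(a-k)=ka-\frac{k(k+1)}2 .\]

\begin{lemm}\label{peel}
Let $k<a$, and let $E$ be a set of fewer than $a+\tau_k(a)$ points. Then there are distinct lines $\ell_1,\dots,\ell_n$, with $0\leq n\leq k$, such that $R=E\setminus(\ell_1\cup\dots\cup\ell_n)$ has the following property: for any lines $h_1,\dots,h_n$, the only lines contained in $R\cup h_1\cup\dots\cup h_n$ are $h_1,\dots,h_n$.
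\end{lemm}

\begin{proof}
Start with $n=0$, and suppose that $\ell_1,\dots,\ell_n$ have been chosen, with $n\leq k$. If some line contains at least $a-n$ points of $E$ that are not yet covered, take it as $\ell_{n+1}$; it is a new line because $a-n>0$. Otherwise stop.

If we ever chose $\ell_{k+1}$, then $E$ would have at least $a+(a-1)+\dots+(a-k)$ points, contrary to assumption. So we stop with $n\leq k$, and every line then has fewer than $a-n$ points in $R$. A line other than $h_1,\dots,h_n$ has at most $n$ points in $h_1\cup\dots\cup h_n$, and hence fewer than $a$ points in $R\cup h_1\cup\dots\cup h_n$.
\end{proof}

\begin{theo}\label{main}
Let $a$ be a prime power, $a+b+c=a^d$ and $1\leq k<a$. If
\[c<\tau_k(a)\qquad\text{and}\qquad k(c+3)\leq\sigma_d(a),\]
then the colouring protocol is executable, informative and safe.
\end{theo}

\begin{proof}
By Theorem \ref{safe} we need only prove executability, and only the second step could fail. Fix a deal and Alice's bijection, and apply Lemma \ref{peel} to $E=A\cup C$ to obtain $\ell_1,\dots,\ell_n$ and $R$.

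Give $\ell_i$ the colour $i$. At least $\sigma_d(a)-k\geq k(c+2)$ directions contain none of these lines. Allot $c+2$ of them to each of the $k$ colours, and give all lines in those directions that colour. Colour the remaining lines arbitrarily, and call the result $\xi$.

\emph{The colouring is rich.} Let $X$ be a set of at most $c+1$ points and let $y\notin X$. For each colour there are $c+2$ lines of that colour through $y$. They meet only in $y$, so one of them misses $X$. Now let $C'$ be any set of $c$ points and let $x\notin C'$. The two lines required are obtained by taking first $X=C'$ and $y=x$, and then $X=C'\cup\{x\}$ and any $y\notin X$. Such a $y$ exists since $a^d\geq c+2$.

\emph{The colouring is very distinguished for $E$.} We claim that for every $F$ in the hue of $E$ there are lines $h_1,\dots,h_n$ with
\begin{equation}\label{cover}
F\subseteq R\cup h_1\cup\dots\cup h_n\qquad\text{and}\qquad \xi(h_i)=i\ \text{ for all }i\leq n.
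\end{equation}
For $F=E$, take $h_i=\ell_i$. If \eqref{cover} holds for $F$, then by Lemma \ref{peel} every line in $F$ is one of the $h_i$. A swap therefore removes some $h_j$ and inserts a line $h$ of colour $j$, and \eqref{cover} holds for the new set with $h$ in place of $h_j$. This proves the claim. The lines in any such $F$ are among the $h_i$, so their colours are distinct.
\end{proof}

The executability theorem of \cite{colouring} is a special case. In its statement, $L_m(S)$ denotes the set of lines with at least $m$ points in $S$.

\begin{cor}\label{original}
Let $a$ be a prime power, $a+b+c=a^d$, $1\leq k<a$ and $k(c+3)\leq\sigma_d(a)$. Suppose that $|L_{a-k}(S)|\leq k$ for every set $S$ of at most $a+c$ points. Then the colouring protocol is executable, informative and safe.
\end{cor}

\begin{proof}
There are at least $\sigma_d(a)>k$ lines. Form $S$ by picking $a-k$ points on each of $k+1$ of them. Then $|L_{a-k}(S)|>k$, so
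\[a+c<|S|\leq(k+1)(a-k)\leq a+\tau_k(a),\]
and Theorem \ref{main} applies.
\end{proof}

\section{Finding suitable parameters}\label{params}

The hypotheses of Theorem \ref{main} are already numerical, so it only remains to choose $k$.

\begin{theo}\label{bounds}
For every prime power $a$, the colouring protocol is executable, informative and safe for the size $(a,a^d-a-c,c)$ in each of the following cases:
\begin{enumerate}
\item $d=3$, $k=\lfloor\sqrt a\rfloor$ and $c<\tau_k(a)$, which includes every $c\leq a^{3/2}-2a$;
\item $d=4$, $k=a-1$ and $c<\tau_k(a)=a(a-1)/2$.
\end{enumerate}
\end{theo}

\begin{proof}
In both cases $1\leq k<a$ and $k^2\leq a^{d-2}$. From $c<\tau_k(a)\leq ka-1$ we get
\[k(c+3)\leq k(ka+1)\leq a^{d-1}+a\leq\sigma_d(a),\]
so Theorem \ref{main} applies. In the first case $ka>a^{3/2}-a$ and $k(k+1)/2\leq k^2\leq a$, whence $\tau_k(a)>a^{3/2}-2a$.
\end{proof}

The values obtained in \cite{colouring}, for large $a$, are $c\approx a^{3/2}/2$ when $d=3$ and $c\approx a^2/9$ when $d=4$. Both lie in these ranges once $a\geq16$. For such $c$ we have $b<a^d=O(c^2)$, and $c/a$ tends to infinity with $a$, already for $d=3$. This also gives Corollary 5.1 of \cite{colouring}.

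\begin{exam}
Take $a=5$, $d=3$ and $k=2$. Then $\tau_2(5)=7$, so the protocol solves the size $(5,114,6)$. Of the eleven points outside Bob's hand, Lemma \ref{peel} first removes a line. If at least four of the other six are collinear it removes these too, and at most two points remain. Corollary \ref{original} does not reach this size for any $k$, since its hypothesis forces $a+c<(k+1)(5-k)\leq9$.
\end{exam}

The proof of the results of \cite{colouring} is now complete. We add a converse, which shows how little the greedy argument loses.

\begin{prop}\label{sharp}
Let $d\geq2$ and $1\leq k<a$. If the colouring protocol is executable in the sense of Section \ref{model}, then $c<\tau_k(a)$ and $k(c+1)\leq\sigma_d(a)$.
\end{prop}

\begin{proof}
In a plane of $\mathbb F_a^d$, take the lines $y=tx-t^2$ for $k+1$ values of $t$. Those with parameters $s\neq t$ meet where $x=s+t$, so any two meet and no three are concurrent. Their union thus has exactly $a+\tau_k(a)$ points. If $c\geq\tau_k(a)$, Alice's bijection may take $A$ to one of these lines and $A\cup C$ to a set containing them all. Every $k$-colouring gives two of them the same colour, so Bob is stuck.

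Next, suppose that in some colouring a point $x$ lies on at most $c$ lines of colour $i$. Then some set of $c$ points avoids $x$ and meets all of these lines, so the colouring is not rich. A rich colouring therefore requires at least $k(c+1)$ lines through $x$.
\end{proof}

\section{Conclusions and further research}

The existence of Bob's colouring comes down to one greedy selection of lines. For given $a$, $d$ and $k<a$, Theorem \ref{main} and Proposition \ref{sharp} determine the largest admissible $c$ to within two cards, and they determine it exactly in the two cases of Theorem \ref{bounds}.

The proof of Theorem \ref{main} uses only the incidence facts listed at the start of Section \ref{protocol}. It therefore also applies when $a$ is not a prime power, a case raised in \cite{colouring}, once the space is changed. Let $1\leq k<a$ and $c<\tau_k(a)$. Choose a prime power $q\geq\max\{a,k(c+3)\}$ and a set $T\subseteq\mathbb F_q$ with $a$ elements. Take $T\times\mathbb F_q$ as the set of points, the graphs of affine functions on $T$ as lines, and their $q$ slopes as directions. The same proof then solves the size $(a,aq-a-c,c)$. This space is a standard transversal design; see \cite{additional} for the use of such designs in two-step protocols.

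We have not determined whether using $k\geq a$ colours allows $c\geq a(a-1)/2$. Also, as in \cite{colouring}, our construction only shows that a suitable colouring exists. The safety proof relies on Bob being free to announce any rich and very distinguished colouring, and we do not know how to sample from all of them efficiently.

\end{document}
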